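\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{{\mathbb S^{d-1}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}

\title{Determination of absorption and scattering coefficients in a semilinear transport equation from three internal data sets}
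\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of bounded measurable coefficients in the radiative transport equation with two-photon absorption from internal photoacoustic data. When the scattering is known, we prove Lipschitz stability for the absorption in every $L^p$, $1\le p\le\infty$, without smallness or gradient conditions. When it is unknown, we prove that three bounded positive sources stably determine both absorption coefficients and the scattering coefficient. Two sources suffice for the linear equation, and one suffices if the absorption coefficients are continuous almost everywhere. This answers two questions of Ren and Zhong. One of our sources is rough: it is generic in the sense of Baire.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\bbR^d$, $d\ge2$, be a bounded, convex and smooth domain with outer normal $\nu$. Put $X=\Omega\times\bbS$ and $\Gamma_\pm=\{(x,v)\in\partial\Omega\times\bbS:\pm\nu(x)\cdot v>0\}$. We consider the equation
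\begin{equation}\label{EQ:TP}
\begin{array}{rcll}
v\cdot\nabla u+(\sigma_a+\sigma_b\aver{u}+\sigma_s)u&=&\sigma_sKu,&\mbox{in } X,\\
u&=&g,&\mbox{on }\Gamma_-.
\end{array}
\end{equation}
Here $dv$ is the normalized surface measure, $\aver{u}=\int_\bbS u\,dv$, and
\[
Ku(x,v)=\int_\bbS\Theta(v,v')u(x,v')\,dv',\qquad
\int_\bbS\Theta(v,v')\,dv'=\int_\bbS\Theta(v,v')\,dv=1 .
\]
The equation describes light in a medium with single-photon absorption $\sigma_a(x)$, two-photon absorption $\sigma_b(x)$, scattering coefficient $\sigma_s(x)$ and phase function $\Theta$. Photoacoustic imaging gives access to the absorbed energy
\begin{equation}\label{EQ:Data}
H=\sigma_a\rho+\sigma_b\rho^2\quad\mbox{in }\Omega,\qquad \rho:=\aver{u}.
\end{equation}
The inverse problem is to recover the coefficients from $H$ for a few sources $g$. With the effective absorption $\Sigma=\sigma_a+\sigma_b\rho$, the model and the datum take the linear form
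\begin{equation}\label{EQ:Lin}
L_\Sigma u:=v\cdot\nabla u+(\Sigma+\sigma_s)u-\sigma_sKu=0,\qquad u|_{\Gamma_-}=g,\qquad H=\Sigma\rho .
\end{equation}

For known scattering, Ren and Zhong~\cite[Theorem 4.1 and Corollary 4.3]{RZ20} proved Lipschitz stability in $L^2$ for $\Sigma$ from one datum, and for $(\sigma_a,\sigma_b)$ from two. They assumed a lower bound on $\Sigma+v\cdot\nabla\ln\rho$, knowledge of $\Sigma$ on $\partial\Omega$, and a smallness condition. In~\cite[Section 3.2]{RZ25} they removed these assumptions from the estimate for $\Sigma$ in $L^1$. For $1<p<\infty$ they deduced a H\"older estimate in $L^p$ with exponent $1/p$.

For unknown scattering, the concluding section of~\cite{RZ20} asks whether three data sets determine $(\sigma_a,\sigma_b,\sigma_s)$, and whether finitely many determine $(\sigma_a,\sigma_s)$ in the linear equation. The uniqueness theorems that we know use the full map $g\mapsto H$~\cite{BJJ,LRZ} or the full albedo operator~\cite{SZ}, or replace~\eqref{EQ:TP} by its diffusion approximation~\cite{RenZhang}. For finitely many transport data there are results on non-scattering media~\cite{MR}, on the linearized problem~\cite{HNNR}, and on approximate recovery near the boundary~\cite{BKT}.

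In Section~\ref{SEC:Known} we prove the Lipschitz estimate for known scattering in every $L^p$, with none of the extra assumptions, and we identify exactly when two data sets determine $(\sigma_a,\sigma_b)$. In Section~\ref{SEC:Unknown} we answer both questions affirmatively, for bounded measurable coefficients and bounded positive sources. The main result is Theorem~\ref{THM:Three}: if two continuous sources work for known scattering, then one more source replaces the knowledge of $\sigma_s$ and $\Theta$.

The additional source focuses, near every point, on small sets where it produces any prescribed angular profile. The scattered light is continuous, so only the unscattered light follows these profiles. Separating the two parts by their regularity goes back to~\cite{CS} and, for internal data, to~\cite{BJJ}. Packing infinitely many experiments into one input is also a known idea; see~\cite{HLO} for the wave equation, and~\cite{ASS} for random inputs and finite-dimensional unknowns. The difficulty here is that measurable coefficients can take unrelated values on the different focal sets. The other two data sets are used to eliminate those values.

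\section{The forward problem}

A \emph{medium} is a quadruple $(\sigma_a,\sigma_b,\sigma_s,\Theta)$ of measurable functions. It is \emph{admissible} if, for fixed constants,
\[
(\cA)\qquad 0<\ul\sigma_a\le\sigma_a\le\ol\sigma_a,\quad 0\le\sigma_b\le\ol\sigma_b,\quad 0\le\sigma_s\le\ol\sigma_s,\quad 0\le\Theta\le\ol\theta .
\]
It is \emph{interior} if, in addition, $\sigma_a$, $\sigma_b$, $\sigma_s$ stay at a positive distance from these bounds. A \emph{source} is a measurable function on $\Gamma_-$ with $0<\ul g\le g\le\ol g<\infty$ for some constants $\ul g,\ol g$. We use Borel representatives that obey their bounds everywhere, and we extend functions by zero outside $\Omega$. The sets $\Gamma_\pm$ carry the measure $|\nu\cdot v|\,d\gamma\,dv$, where $d\gamma$ is surface measure. We write $D=\operatorname{diam}\Omega$ and $\|\cdot\|_p$ for the $L^p$ norm on the natural domain. Unless stated otherwise, $C$ depends only on $\Omega$ and on the bounds for the coefficients and sources.

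Define
\[
\cB f(x,v)=\int_0^\infty f(x-tv)\,dt,\qquad
\cI f(x)=\aver{\cB f}(x)=c_d\int\frac{f(y)\,dy}{|x-y|^{d-1}},\qquad c_d=|\bbS|^{-1}.
\]
Then $\cI 1_\Omega\le D$ in $\Omega$. Splitting the kernel at $|x-y|=r$ gives, for $f$ supported in $\ol\Omega$,
\begin{equation}\label{EQ:Split}
\|\cI f\|_{L^p(\Omega)}\le r\|f\|_p+c_dr^{1-d}|\Omega|^{1/p}\|f\|_1,\qquad r>0,\quad 1\le p\le\infty .
\end{equation}

\subsection{Estimates for the linear equation}

Let $0\le\Sigma\le\ol\Sigma$ and $\ol\sigma=\ol\Sigma+\ol\sigma_s$. We recall the standard linear theory~\cite{DL,ES}. For bounded $F$ and $g$, the problem $L_\Sigma z=F$, $z|_{\Gamma_-}=g$ has a unique bounded solution, which is non-negative if $F$ and $g$ are. For $g=0$ we denote it by $L_\Sigma^{-1}F$, and $L_\Sigma^{-1}$ is bounded on $L^\infty(X)$. If $F=0$ and $0\le\ul g\le g\le\ol g$, then
\begin{equation}\label{EQ:Bounds}
\ul g\,e^{-\ol\sigma D}\le z\le\ol g .
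\end{equation}

\begin{lemma}\label{LEM:Balance}
Let $F,g\ge0$ be bounded, and let $L_\Sigma z=F$, $z|_{\Gamma_-}=g$. Then
\[
\|z\|_1\le De^{\ol\sigma D}\Big(\|g\|_1+\int_\Omega\big(\aver{F}-\Sigma\aver{z}\big)\,dx\Big).
\]
\end{lemma}
\begin{proof}
Integrate the equation over $X$ and use $\aver{Kz}=\aver{z}$. This shows that the expression in parentheses equals $\int_{\Gamma_+}z$. Since $v\cdot\nabla z+\ol\sigma z\ge0$, the value of $z$ at any point of a chord is at most $e^{\ol\sigma D}$ times its value at the exit point. Integrating over all chords gives the claim.
\end{proof}

The next lemma drives Section~\ref{SEC:Known}. It says that an interior source which only returns what is absorbed, up to an error $h$, is controlled by $h$.

\begin{lemma}\label{LEM:Key}
Let $F\ge0$ on $X$ and $h\ge0$ on $\Omega$ be bounded, and let $z=L_\Sigma^{-1}F$. Suppose that, for some $M\ge1$,
\[
\aver{F}\le\Sigma\aver{z}+h,\qquad F\le M(\aver{z}+h).
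\]
Then $\|\aver{z}\|_p\le C\|h\|_p$ for $1\le p\le\infty$, where $C$ depends on $M$ but not on $p$.
\end{lemma}
\begin{proof}
Lemma~\ref{LEM:Balance} and the first hypothesis give $\|\aver{z}\|_1\le De^{\ol\sigma D}\|h\|_1$. With $M'=M+\ol\sigma_s\ol\theta$, the second hypothesis gives $v\cdot\nabla z\le M'(\aver{z}+h)$. Integrating along rays and averaging, we get $\aver{z}\le M'\cI(\aver{z}+h)$. Now~\eqref{EQ:Split} with $r=1/(2M')$ yields
\[
\|\aver{z}\|_p\le\tfrac12\|\aver{z}\|_p+\tfrac12\|h\|_p+C|\Omega|^{1/p}\|h\|_1 .
\]
The norms are finite, and $|\Omega|^{1/p}\|h\|_1\le|\Omega|\|h\|_p$.
\end{proof}

\subsection{Well-posedness of the semilinear equation}

Well-posedness for large sources is due to~\cite{RZ25}. We give a different, short proof, because we need to allow $\sigma_b$ to vanish and we need continuous dependence.

\begin{proposition}\label{PROP:Forward}
For every admissible medium and every source, \eqref{EQ:TP} has a unique bounded non-negative solution. It satisfies
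\begin{equation}\label{EQ:Lambda}
\ul g\,e^{-\Lambda D}\le u\le\ol g,\qquad \Lambda:=\ol\sigma_a+\ol\sigma_s+\ol\sigma_b\ol g .
\end{equation}
Under fixed bounds, $u\in L^1(X)$ depends continuously on $(\sigma_a,\sigma_b,\sigma_s,\Theta,g)$ in the $L^1$ topology.
\end{proposition}
\begin{proof}
By~\eqref{EQ:Bounds}, every bounded non-negative solution lies in the closed set $\mathcal U=\{u\in L^1(X):0\le u\le\ol g\}$, and hence satisfies~\eqref{EQ:Lambda}. For $u\in\mathcal U$ put
\[
N(u)=(\Lambda-\sigma_a-\sigma_s-\sigma_b\aver{u})u+\sigma_sKu,
\]
and let $Tu$ solve $(v\cdot\nabla+\Lambda)Tu=N(u)$ with incoming value $g$. Since $0\le N(u)\le\Lambda\ol g$, we have $Tu\in\mathcal U$. For $u,u'\in\mathcal U$, $w=u-u'$ and $\hat u=(u+u')/2$,
\[
N(u)-N(u')=(\Lambda-\sigma_a-\sigma_s-\sigma_b\aver{\hat u})w-\sigma_b\hat u\aver{w}+\sigma_sKw .
\]
The first bracket is non-negative, so $\aver{|N(u)-N(u')|}\le\Lambda\aver{|w|}$. Integration along chords gives $\|Tu-Tu'\|_1\le(1-e^{-\Lambda D})\|w\|_1$. Thus $T$ has a unique fixed point. The contraction constant is uniform, and $Tu$ is continuous in the medium and the source for each fixed $u$. Hence the fixed point is continuous in them too.
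\end{proof}

\section{Inversion in media with known scattering}\label{SEC:Known}

In this section, objects with and without a tilde belong to two media. Except in Proposition~\ref{PROP:Sharp}, the two media have the same $(\sigma_s,\Theta)$.

\subsection{Stability from one datum}

\begin{theorem}\label{THM:Lin}
Let $0\le\Sigma,\wt\Sigma\le\ol\Sigma$, and let $H,\wt H$ be the data of~\eqref{EQ:Lin} for an arbitrary source $g$. Then, for all $1\le p\le\infty$,
\[
C^{-1}\|H-\wt H\|_p\le\|\Sigma-\wt\Sigma\|_p\le C\|H-\wt H\|_p,\qquad
\|\rho-\wt\rho\|_p\le C\|H-\wt H\|_p .
\]
\end{theorem}
\begin{proof}
Put $f=\Sigma-\wt\Sigma$, $F=|f|u$ and $z=L_{\wt\Sigma}^{-1}F$. Since $L_{\wt\Sigma}(u-\wt u)=-fu$, we have $|u-\wt u|\le z$. Moreover,
\begin{equation}\label{EQ:DiffH}
H-\wt H=f\rho+\wt\Sigma(\rho-\wt\rho).
\end{equation}
Therefore $\aver{F}=|f|\rho\le\wt\Sigma\aver{z}+|H-\wt H|$. Also $F\le C\aver{F}$ by~\eqref{EQ:Bounds}. Lemma~\ref{LEM:Key} with $h=|H-\wt H|$ gives $\|\aver{z}\|_p\le C\|H-\wt H\|_p$. This bounds $\rho-\wt\rho$, and then $f$ by~\eqref{EQ:DiffH} and~\eqref{EQ:Bounds}.

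Conversely, Lemma~\ref{LEM:Key} with $h=\ol g|f|$ gives $\|\aver{z}\|_p\le C\|f\|_p$, and~\eqref{EQ:DiffH} bounds $H-\wt H$.
\end{proof}

The case $p=1$ is the estimate of~\cite{RZ25}. The theorem applies to the effective absorption of any nonlinear model. For~\eqref{EQ:TP} it shows precisely what one datum measures.

\begin{theorem}\label{THM:Semi}
For two admissible media and an arbitrary source, put $f=(\sigma_a-\wt\sigma_a)+(\sigma_b-\wt\sigma_b)\rho$. Then, for all $1\le p\le\infty$,
\[
C^{-1}\|H-\wt H\|_p\le\|f\|_p\le C\|H-\wt H\|_p .
\]
\end{theorem}
\begin{proof}
The effective absorptions satisfy
\begin{equation}\label{EQ:f}
\Sigma-\wt\Sigma=f+\wt\sigma_b(\rho-\wt\rho),
\end{equation}
so the right inequality follows from Theorem~\ref{THM:Lin}. For the left one, let $w=u-\wt u$, $\hat u=(u+\wt u)/2$ and $\Sigma'=\wt\sigma_a+\wt\sigma_b\aver{\hat u}$. Then $L_{\Sigma'}w=-fu-\wt\sigma_b\hat u\aver{w}$. Put $F=|f|u+\wt\sigma_b\hat u|\aver{w}|$ and $z=L_{\Sigma'}^{-1}F$, so that $|w|\le z$. We have
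\[
\aver{F}\le\Sigma'\aver{z}+\ol g|f|,\qquad F\le\ol\sigma_b\ol g\aver{z}+\ol g|f| .
\]
Lemma~\ref{LEM:Key} gives $\|\rho-\wt\rho\|_p\le C\|f\|_p$. We conclude by~\eqref{EQ:f} and Theorem~\ref{THM:Lin}.
\end{proof}

\subsection{Recovery of the two absorption coefficients}

From now on a subscript $j$ marks the quantities generated by a source $g_j$. We have
\begin{equation}\label{EQ:Sep}
H_1-H_2=(\rho_1-\rho_2)\big(\sigma_a+\sigma_b(\rho_1+\rho_2)\big),
\end{equation}
so $|H_1-H_2|$ is comparable to $|\rho_1-\rho_2|$. With $f_j$ as in Theorem~\ref{THM:Semi},
\begin{equation}\label{EQ:Cramer}
(\rho_1-\rho_2)(\sigma_a-\wt\sigma_a)=\rho_1f_2-\rho_2f_1,\qquad
(\rho_1-\rho_2)(\sigma_b-\wt\sigma_b)=f_1-f_2 .
\end{equation}

\begin{corollary}\label{COR:Two}
Let $g_1,g_2$ be arbitrary sources and $1\le p\le\infty$. If $H_1\ne H_2$ a.e., then $(H_1,H_2)$ determines $(\sigma_a,\sigma_b)$. If $|H_1-H_2|\ge\kappa>0$ a.e., then
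\[
\|\sigma_a-\wt\sigma_a\|_p+\|\sigma_b-\wt\sigma_b\|_p\le\frac C\kappa\sum_{j=1}^2\|H_j-\wt H_j\|_p .
\]
At an interior medium, the first condition is necessary for uniqueness, and the second, for some $\kappa>0$, is necessary for a Lipschitz estimate in $L^p$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{THM:Semi}, \eqref{EQ:Sep} and~\eqref{EQ:Cramer}. Suppose that $Z=\{|\rho_1-\rho_2|\le\delta\}$ has positive measure, where $\delta\ge0$. For small $t>0$, take $\wt\sigma_a=\sigma_a-t\rho_11_Z$ and $\wt\sigma_b=\sigma_b+t1_Z$. Then $f_1=0$ and $|f_2|\le t\delta1_Z$. By Theorem~\ref{THM:Semi}, $\sum_j\|H_j-\wt H_j\|_p\le C\delta\|\sigma_b-\wt\sigma_b\|_p$. Taking $\delta=0$, or $\delta\to0$, proves the two necessity statements.
\end{proof}

The role of distinct densities in uniqueness was already noted in~\cite{RZ20,RZ25}. They can be arranged at any intensity $G>0$. By~\eqref{EQ:Lambda} and~\eqref{EQ:Sep}, the constant sources
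\begin{equation}\label{EQ:Pair}
g_1=G,\qquad g_2=\tfrac12G\,e^{-(\ol\sigma_a+\ol\sigma_s+\ol\sigma_bG)D}
\end{equation}
give $H_1-H_2\ge\ul\sigma_ag_2$ for every admissible medium.

We next show that such a pair never determines $\sigma_s$.

\begin{proposition}\label{PROP:Sharp}
Consider an interior medium and two sources with $|H_1-H_2|\ge\kappa>0$. For every $\wt\sigma_s$ close enough to $\sigma_s$ in $L^\infty$, there is an admissible medium $(\wt\sigma_a,\wt\sigma_b,\wt\sigma_s,\Theta)$ with the same two data. Likewise, in~\eqref{EQ:Lin} with $\inf\Sigma>0$ and $\inf\sigma_s>0$, no single source determines $(\Sigma,\sigma_s)$ among bounded measurable coefficients.
\end{proposition}
\begin{proof}
Fix a source in~\eqref{EQ:Lin}. By the Neumann series, $u$ and $H$ are smooth functions of $(\Sigma,\sigma_s)$ in the $L^\infty$ norms. The derivative of $H$ in $\Sigma$ is $A_1$, where
\[
A_tf=f\rho-t\,\Sigma\aver{L_\Sigma^{-1}(fu)},\qquad 0\le t\le1 .
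\]
With $z=L_\Sigma^{-1}(|f|u)$ we have $|f|\rho\le\Sigma\aver{z}+|A_tf|$. As in Theorem~\ref{THM:Lin}, Lemma~\ref{LEM:Key} gives $\|f\|_\infty\le C\|A_tf\|_\infty$, uniformly in $t$. Since $A_0$ is invertible on $L^\infty(\Omega)$, so is $A_1$, by the method of continuity. The implicit function theorem gives, for $\wt\sigma_s$ near $\sigma_s$, a coefficient $\wt\Sigma$ near $\Sigma$ with the same datum. This proves the linear statement.

In the semilinear case, apply this to $\Sigma_1$ and $\Sigma_2$. The new densities $\wt\rho_j$ are uniformly close to $\rho_j$, so they remain separated. Hence the system $\wt\sigma_a+\wt\sigma_b\wt\rho_j=\wt\Sigma_j$, $j=1,2$, has a solution uniformly close to $(\sigma_a,\sigma_b)$. This medium is admissible and has the data $H_1,H_2$.
\end{proof}

\section{Inversion in media with unknown scattering}\label{SEC:Unknown}

We now compare two admissible media whose scattering coefficients and phase functions may both differ. For $1<p<\infty$ we measure their distance by
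\[
d_p=\|\sigma_a-\wt\sigma_a\|_p+\|\sigma_b-\wt\sigma_b\|_p+\|\sigma_s-\wt\sigma_s\|_{W^{-1,p}(\Omega)},
\]
where $\|q\|_{W^{-1,p}(\Omega)}=\sup\{\int q\phi\,dx:\phi\in C_c^\infty(\Omega),\ \|\nabla\phi\|_{p'}\le1\}$. Constants may now depend on $p$.

\subsection{Focusing sources}

Let $\tau_-(x,v)$ be the distance from $x\in\Omega$ to $\partial\Omega$ in the direction $-v$. The angular profile of $g$ seen from $x$ is
\[
g[x](v)=g(x-\tau_-(x,v)v,v).
\]
For $0<a<b$, let $\cX_{a,b}\subset L^1(\bbS)$ and $\cG_{a,b}\subset L^1(\Gamma_-)$ be the sets of functions with values in $[a,b]$. Both are complete separable metric spaces.

\begin{definition}
A source $g\in\cG_{a,b}$ is \emph{focusing} if, for every ball $B\subset\Omega$, every $\chi\in\cX_{a,b}$ and every $\delta>0$, the set $\{x\in B:\|g[x]-\chi\|_1<\delta\}$ has positive measure.
\end{definition}

\begin{lemma}\label{LEM:Generic}
The focusing sources form a dense $G_\delta$ subset of $\cG_{a,b}$.
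\end{lemma}
\begin{proof}
It suffices to test countably many triples $(B,\chi,\delta)$. By Baire's theorem, we only need to show that the set $\mathcal O$ of sources satisfying the condition for one triple is open and dense.

Let $g\in\mathcal O$. There are $\delta'<\delta$ and a set $W\subset B$ of positive measure on which $\|g[x]-\chi\|_1\le\delta'$. Since $\int_\Omega\|g'[x]-g[x]\|_1dx\le D\|g'-g\|_1$, every $g'\in\cG_{a,b}$ with $D\|g'-g\|_1<(\delta-\delta')|W|$ belongs to $\mathcal O$. So $\mathcal O$ is open.

Given any $g\in\cG_{a,b}$, replace it by $\chi(v)$ on the rays that meet a ball $B'\subset B$ of radius $r$. The new source $g'$ has $g'[x]=\chi$ for $x\in B'$, and $\|g'-g\|_1\le Cr^{d-1}$. So $\mathcal O$ is dense.
\end{proof}

The density depends discontinuously on $x$ only through $g[x]$, even for measurable coefficients.

\begin{lemma}\label{LEM:Cont}
Let $u$ solve~\eqref{EQ:Lin}, and put $\Sigma_t=\Sigma+\sigma_s$ and $E=\exp(-\cB\Sigma_t)$. Then
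\begin{equation}\label{EQ:Decomp}
\rho(x)=s(x)+\aver{g[x]\,E(x,\cdot)}\quad\mbox{for a.e. }x\in\Omega,
\end{equation}
where $s$ is continuous and $0\le s\le\ol\sigma_s\ol\theta\,\cI\rho$. The map $x\mapsto E(x,\cdot)$ is continuous from $\Omega$ to $L^1(\bbS)$. If $g$ is continuous, then $\rho$ has a continuous representative.
\end{lemma}
\begin{proof}
Integration along rays gives~\eqref{EQ:Decomp} with
\begin{equation}\label{EQ:s}
s(x)=\int_\bbS\int_0^D\exp\Big(-\int_0^t\Sigma_t(x-t'v)\,dt'\Big)(\sigma_sKu)(x-tv,v)\,dt\,dv .
\end{equation}
The bounds on $s$ follow from $0\le Ku\le\ol\theta\rho$. For bounded $f$ supported in $\ol\Omega$, polar coordinates and H\"older's inequality give
\[
\Delta_f(x,x'):=\int_\bbS\int_0^D|f(x-tv)-f(x'-tv)|\,dt\,dv\le C\|f(x-\cdot)-f(x'-\cdot)\|_{L^{2d}(\bbR^d)} ,
\]
because $|y|^{1-d}$ is locally in $L^{2d/(2d-1)}$. The right side tends to zero as $x'\to x$. Since $\|E(x,\cdot)-E(x',\cdot)\|_1\le\Delta_{\Sigma_t}(x,x')$, the claim on $E$ follows.

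In~\eqref{EQ:s}, keep $u$ fixed and replace $\Theta$ by a finite sum $\Theta'=\sum_k\phi_k(v)\psi_k(v')$ with bounded factors. Then $\sigma_sKu$ becomes $\sum_k\phi_k(v)f_k(x)$ with bounded $f_k$. The increment of the resulting function between $x$ and $x'$ is at most a constant times $\Delta_{\Sigma_t}+\sum_k\Delta_{f_k}$, so this function is continuous. It differs from $s$ by at most $D\ol\sigma_s\ol g\|\Theta-\Theta'\|_1$ everywhere, and such sums $\Theta'$ are dense in $L^1(\bbS\times\bbS)$. Hence $s$ is continuous.

Finally, $\tau_-$ is continuous on $X$ by convexity. If $g$ is continuous, then so is $x\mapsto g[x]\in L^1(\bbS)$, by dominated convergence.
\end{proof}

Let $g_0\in\cG_{a,b}$ be focusing, and let $g_1,\dots,g_n$, $n\ge0$, be continuous sources. We use the continuous representatives of $\rho_j$ and $\wt\rho_j$ for $j\ge1$, and we set
\[
\eta=\max_{0\le j\le n}\|H_j-\wt H_j\|_\infty .
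\]
Let $s,E$ and $\wt s,\wt E$ be given by Lemma~\ref{LEM:Cont} for the source $g_0$ in the two media. At a point $x\in\Omega$, which we omit from the notation, define for $\chi\in\cX_{a,b}$
\[
P(\chi)=s+\aver{\chi E},\qquad \wt P(\chi)=\wt s+\aver{\chi\wt E},
\]
and
\[
\lambda=\frac{\aver{\wt E}}{\aver{E}},\qquad m=\wt s-\lambda s,\qquad \omega=\aver{|\wt E-\lambda E|}.
\]
The functions $\lambda,m,\omega$ are continuous and bounded by $C$, and $E,\wt E,\lambda\ge1/C$. By construction,
\begin{equation}\label{EQ:Affine}
\wt P(\chi)=\lambda P(\chi)+m+\aver{\chi(\wt E-\lambda E)},
\end{equation}
and the last term vanishes for constant $\chi$.

\begin{lemma}\label{LEM:Limit}
For every $x\in\Omega$ and $\chi\in\cX_{a,b}$ there are $\alpha,\wt\alpha\in[\ul\sigma_a,\ol\sigma_a]$ and $\beta,\wt\beta\in[0,\ol\sigma_b]$ such that
\begin{equation}\label{EQ:Conic}
|\alpha\xi+\beta\xi^2-\wt\alpha\wt\xi-\wt\beta\wt\xi^2|\le\eta
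\end{equation}
holds for $(\xi,\wt\xi)=(P(\chi),\wt P(\chi))$ and for $(\xi,\wt\xi)=(\rho_j(x),\wt\rho_j(x))$, $1\le j\le n$. These four numbers are the limits of $\sigma_a,\wt\sigma_a,\sigma_b,\wt\sigma_b$ along a sequence tending to $x$.
\end{lemma}
\begin{proof}
Since $g_0$ is focusing, there are points $x_k\to x$ with $g_0[x_k]\to\chi$ in $L^1$, and they can be chosen outside any given null set. We may therefore assume that~\eqref{EQ:Data}, \eqref{EQ:Decomp} and $|H_j-\wt H_j|\le\eta$ hold at every $x_k$. By Lemma~\ref{LEM:Cont}, $\rho_0(x_k)\to P(\chi)$ and $\wt\rho_0(x_k)\to\wt P(\chi)$. Pass to a subsequence along which the four coefficients converge.
\end{proof}

We stress that $\alpha,\wt\alpha,\beta,\wt\beta$ depend on $\chi$. The next lemma reduces the inverse problem to estimates on $\omega$ and $m$.

\begin{lemma}\label{LEM:Close}
If $\omega+|m|\le M\eta$ in $\Omega$, then, with $C$ depending also on $M$,
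\[
\|\lambda-1\|_p+\|\rho_0-\wt\rho_0\|_p+\|\sigma_s-\wt\sigma_s\|_{W^{-1,p}(\Omega)}\le C\eta .
\]
\end{lemma}
\begin{proof}
Let $q=(\wt\Sigma_0+\wt\sigma_s)-(\Sigma_0+\sigma_s)$. Then
\[
|\cB q+\ln\lambda|=|\ln\wt E-\ln(\lambda E)|\le C|\wt E-\lambda E| .
\]
Thus $\aver{|\cB q+\ln\lambda|}\le C\eta$ in $\Omega$, and Lemma~\ref{LEM:Beam} in the appendix gives $\|\ln\lambda\|_p+\|q\|_{W^{-1,p}(\Omega)}\le C\eta$. By~\eqref{EQ:Decomp} and~\eqref{EQ:Affine} with $\chi=g_0[x]$, we have $|\wt\rho_0-\lambda\rho_0|\le|m|+b\omega$ a.e. This bounds $\|\rho_0-\wt\rho_0\|_p$. Since $\Sigma_0=H_0/\rho_0$ and $\wt\Sigma_0=\wt H_0/\wt\rho_0$, it also bounds $\|\Sigma_0-\wt\Sigma_0\|_p$. Finally, $\wt\sigma_s-\sigma_s=q+\Sigma_0-\wt\Sigma_0$.
\end{proof}

\subsection{Recovery of all three coefficients}

We can now state the main result.

\begin{theorem}\label{THM:Three}
Fix $0<\ul g\le\ol g$. There are $0<a<b$ and $\eps>0$, depending only on $\Omega$, $\ul g$, $\ol g$ and the constants in $(\cA)$, with the following property. Let $g_1,g_2$ be continuous sources with values in $[\ul g,\ol g]$, and let $g_0\in\cG_{a,b}$ be any focusing source with $\|g_0-a\|_1<\eps$. Then, for any two admissible media:
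\begin{itemize}
\item[(i)] If $H_1\ne H_2$ a.e.\ and $H_j=\wt H_j$ for $j=0,1,2$, then $(\sigma_a,\sigma_b,\sigma_s)=(\wt\sigma_a,\wt\sigma_b,\wt\sigma_s)$ a.e.
\item[(ii)] If $|H_1-H_2|\ge\kappa>0$ a.e.\ and $1<p<\infty$, then, with $C$ depending also on $\kappa$,
\begin{equation}\label{EQ:Main}
d_p\le C\max_j\|H_j-\wt H_j\|_\infty .
\end{equation}
\end{itemize}
In particular, with $g_1,g_2$ as in~\eqref{EQ:Pair}, three fixed sources determine $(\sigma_a,\sigma_b,\sigma_s)$, and \eqref{EQ:Main} holds, throughout the admissible class.
\end{theorem}
\begin{proof}
Let $\Lambda$ be as in~\eqref{EQ:Lambda}, and put
\[
\rho_-=\ul g\,e^{-\Lambda D},\qquad a=\frac{\rho_-}{2+2\ol\sigma_s\ol\theta D},\qquad b=2\ol g\,e^{\Lambda D}.
\]
Then $2a\le\rho_-\le\rho_j\le\ol g\le b/2$ for $j=1,2$. Sources $g_0$ as in the statement exist for every $\eps>0$, by Lemma~\ref{LEM:Generic}.

\medskip\noindent\emph{Step 1: the values of $P$ cover $\rho_1$ and $\rho_2$.}
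Let $U$ solve $L_{\Sigma_0}U=0$ with incoming value $g_0-a$. By~\eqref{EQ:Bounds} we have $0\le U\le b$ and $u_0\le a+U$. By Lemma~\ref{LEM:Balance}, $\|U\|_1\le C\eps$. Apply~\eqref{EQ:Split} with $p=\infty$ and $r=Da/(2b)$, and fix $\eps$ so small that $\cI\aver{U}\le Da$. This choice does not depend on the medium. Then $\cI\rho_0\le2Da$ in $\Omega$, and therefore
\[
P(2a)\le2\ol\sigma_s\ol\theta Da+2a=\rho_- .
\]
By Jensen's inequality and $2a\le\ol g$,
\[
\aver{E}\ge\exp\big(-\cI(\sigma_a+\sigma_s+\sigma_b\rho_0)\big)\ge e^{-\Lambda D},
\]
so $P(b/2)\ge\ol g$. Fix $x\in\Omega$. We conclude that there are constants $t_1,t_2\in[2a,b/2]$ with $P(t_j)=\rho_j(x)$.

\medskip\noindent\emph{Step 2: the estimate of $\omega$.}
Suppose that $P(\chi)=\rho_j$ for some $\chi\in\cX_{a,b}$ and $j\in\{1,2\}$. Subtracting two instances of~\eqref{EQ:Conic} gives
\[
|\wt P(\chi)-\wt\rho_j|\,\big(\wt\alpha+\wt\beta(\wt P(\chi)+\wt\rho_j)\big)\le2\eta .
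\]
We have thus eliminated the unknown values of the coefficients:
\begin{equation}\label{EQ:Level}
P(\chi)=\rho_j\quad\Longrightarrow\quad|\wt P(\chi)-\wt\rho_j|\le2\eta/\ul\sigma_a .
\end{equation}
Let $\psi_0=\operatorname{sign}(\wt E-\lambda E)$ and $\psi=\psi_0-\aver{\psi_0E}/\aver{E}$. Then
\begin{equation}\label{EQ:psi}
|\psi|\le2,\qquad\aver{\psi E}=0,\qquad\aver{\psi\wt E}=\omega .
\end{equation}
The profiles $t_1$ and $t_1+\frac a2\psi$ lie in $\cX_{a,b}$. On both, $P$ equals $\rho_1$, while the values of $\wt P$ differ by $a\omega/2$. By~\eqref{EQ:Level}, $\omega\le8\eta/(a\ul\sigma_a)$. Taking $\chi=t_j$ in~\eqref{EQ:Level} and~\eqref{EQ:Affine}, we also get
\begin{equation}\label{EQ:Line}
|\wt\rho_j-\lambda\rho_j-m|\le2\eta/\ul\sigma_a,\qquad j=1,2 .
\end{equation}

\medskip\noindent\emph{Step 3: the estimate of $m$.}
Assume $\rho_1(x)\ne\rho_2(x)$. Take $\alpha,\wt\alpha,\beta,\wt\beta$ from Lemma~\ref{LEM:Limit} for $\chi=(t_1+t_2)/2$, and define
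\begin{equation}\label{EQ:Q}
Q(\xi)=\alpha\xi+\beta\xi^2-\wt\alpha(\lambda\xi+m)-\wt\beta(\lambda\xi+m)^2 .
\end{equation}
By~\eqref{EQ:Affine}, \eqref{EQ:Conic} and~\eqref{EQ:Line}, $|Q|\le C\eta$ at the three points $\rho_1$, $\rho_2$ and $P(\chi)=(\rho_1+\rho_2)/2$. Since $Q$ has degree at most two, Lagrange interpolation bounds its coefficients by $C\eta/|\rho_1-\rho_2|^2$. Two of these coefficients are
\[
Q(0)=-m(\wt\alpha+\wt\beta m),\qquad Q'(0)=\alpha-\lambda(\wt\alpha+2\wt\beta m).
\]
If $|Q'(0)|\le\ul\sigma_a$, then $\wt\alpha+2\wt\beta m\ge0$. Hence $\wt\alpha+\wt\beta m\ge\ul\sigma_a/2$ and $|m|\le2|Q(0)|/\ul\sigma_a$. If $|Q'(0)|>\ul\sigma_a$, then $|m|\le C\le C|Q'(0)|/\ul\sigma_a$. In both cases
\begin{equation}\label{EQ:m}
|m|\le C\big(|Q(0)|+|Q'(0)|\big),
\end{equation}
and so $|m|\le C\eta/|\rho_1-\rho_2|^2$.

\medskip\noindent\emph{Step 4: conclusion.}
In case (ii), \eqref{EQ:Sep} and continuity give $|\rho_1-\rho_2|\ge\kappa/C$ everywhere, so $|m|\le C\eta$. In case (i), $\eta=0$ and $\rho_1\ne\rho_2$ a.e., so the continuous function $m$ vanishes. In both cases Lemma~\ref{LEM:Close} applies and bounds $\sigma_s-\wt\sigma_s$ and $\lambda-1$. By~\eqref{EQ:Line}, $\|\rho_j-\wt\rho_j\|_p\le C\eta$ for $j=1,2$. Since $\Sigma_j=H_j/\rho_j$, we get $\|\Sigma_j-\wt\Sigma_j\|_p\le C\eta$. The identities~\eqref{EQ:f} and~\eqref{EQ:Cramer} do not involve the scattering. They give $\|f_j\|_p\le C\eta$, and then the assertions on $\sigma_a$ and $\sigma_b$.
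\end{proof}

\begin{remark}
The third source cannot be dropped. By Corollary~\ref{COR:Two} and Proposition~\ref{PROP:Sharp}, at an interior medium any two sources either fail to give Lipschitz stability when $\sigma_s$ is known, or fail to determine $\sigma_s$.
\end{remark}

\subsection{Fewer data sets and smooth sources}

In the next two cases the sources need not even depend on the bounds in $(\cA)$.

\begin{theorem}\label{THM:Fewer}
Let $0<a<b$ be arbitrary, let $g_0\in\cG_{a,b}$ be focusing, and let $1<p<\infty$. Here $C$ depends also on $b-a$.
\begin{itemize}
\item[(i)] If $\sigma_b=\wt\sigma_b=0$ and $g_1$ is any continuous source, then \eqref{EQ:Main} holds with the two data sets $H_0,H_1$.
\item[(ii)] If $\sigma_a,\sigma_b,\wt\sigma_a,\wt\sigma_b$ are continuous at almost every point, then \eqref{EQ:Main} holds with the single data set $H_0$.
\end{itemize}
\end{theorem}
\begin{proof}
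In both parts we use that $P(b)-P(a)=(b-a)\aver{E}\ge1/C$.

(i) Here $\beta=\wt\beta=0$ in Lemma~\ref{LEM:Limit}. Eliminating $\alpha$ from the two inequalities~\eqref{EQ:Conic} gives
\[
|\wt P(\chi)-\lambda_1P(\chi)|\le C\eta\quad\mbox{for all }\chi\in\cX_{a,b},\qquad\lambda_1:=\wt\rho_1/\rho_1 .
\]
With $\chi=a$ and $\chi=b$, \eqref{EQ:Affine} yields $|\lambda-\lambda_1|+|m|\le C\eta$. Comparing $\chi=t:=(a+b)/2$ with $\chi=t+\frac{b-a}4\psi$, where $\psi$ is as in~\eqref{EQ:psi}, yields $\omega\le C\eta$. We conclude by Lemma~\ref{LEM:Close} and $\sigma_a=H_0/\rho_0$.

(ii) Let $x$ be a point where the four coefficients are continuous. Then $\alpha,\wt\alpha,\beta,\wt\beta$ in Lemma~\ref{LEM:Limit} are their values at $x$, for every $\chi$. The profiles $t$ and $t+\frac{b-a}4\psi$ give the same value of $P$. Subtracting their inequalities~\eqref{EQ:Conic} gives $\omega\le C\eta$. The constant profiles give $|Q|\le\eta$ on $[P(a),P(b)]$ for the polynomial~\eqref{EQ:Q}, so its coefficients are bounded by $C\eta$. By~\eqref{EQ:m}, $|m|\le C\eta$. The linear and quadratic coefficients of $Q$ then give
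\[
|\sigma_a-\lambda\wt\sigma_a|+|\sigma_b-\lambda^2\wt\sigma_b|\le C\eta\quad\mbox{at }x .
\]
The bounds on $\omega$ and $m$ extend to all of $\Omega$ by continuity, and Lemma~\ref{LEM:Close} finishes the proof.
\end{proof}

The number two in (i) is optimal, by Proposition~\ref{PROP:Sharp}. Part (ii) covers piecewise continuous absorption with interfaces of measure zero, and requires no regularity of $\sigma_s$.

Focusing sources are not continuous. On a compact class of media, smooth sources give the same estimate up to any prescribed error.

\begin{corollary}\label{COR:Smooth}
Let $\mathcal C$ be a set of admissible media that is compact in $L^1$. Let $g_1,g_2$ be as in~\eqref{EQ:Pair}, and let $a,b$ and $C$ be the corresponding constants of Theorem~\ref{THM:Three}. For every $\delta>0$ there is a smooth source in $\cG_{a,b}$ which, used in place of $g_0$, gives $d_p\le C\eta+\delta$ for all pairs of media in $\mathcal C$.
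\end{corollary}
\begin{proof}
Take $g_0$ as in Theorem~\ref{THM:Three}, and smooth $g^k\in\cG_{a,b}$ with $g^k\to g_0$ in $L^1$. If the claim fails, then for each $k$ there is a pair of media in $\mathcal C$ whose distance and data error, for the sources $g^k,g_1,g_2$, satisfy $d_p^k>C\eta^k+\delta$. Along a subsequence both media converge in $L^1$, and hence in $L^p$. By Proposition~\ref{PROP:Forward}, their data converge in $L^1$ to those of the limit media for $g_0,g_1,g_2$. Therefore $\eta\le\liminf\eta^k$, and the limit pair satisfies $d_p\ge C\eta+\delta$. This contradicts~\eqref{EQ:Main}.
\end{proof}

\section{Concluding remarks}

For known scattering, we showed that the stability estimates of~\cite{RZ20} hold in every $L^p$ without the gradient, boundary and smallness conditions, under a separation condition on the data that is also necessary. For unknown scattering, we showed that three data sets determine $(\sigma_a,\sigma_b,\sigma_s)$ and that two determine $(\sigma_a,\sigma_s)$ in the linear equation, whatever the phase function.

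The results for unknown scattering have limits. They rely on unscattered light, so the constants we obtain grow rapidly with the optical thickness. The data error is measured in $L^\infty$, and $\sigma_s$ is controlled with the loss of one derivative. We have not proved exact uniqueness from finitely many \emph{smooth} sources, for which Corollary~\ref{COR:Smooth} gives only an arbitrarily small error. Nor do we recover $\Theta$. Finally, Proposition~\ref{PROP:Sharp} does not exclude that two sources whose densities are not separated give uniqueness, without Lipschitz stability, for measurable coefficients.

\appendix
\section{An estimate for the divergent beam transform}

We use two classical facts~\cite{Stein}: $\cI$ is a constant multiple of $(-\Delta)^{-1/2}$, and the Riesz transforms $\partial_j(-\Delta)^{-1/2}$ are bounded on $L^p(\bbR^d)$ for $1<p<\infty$.

\begin{lemma}\label{LEM:Beam}
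Let $q\in L^\infty(\Omega)$, and let $\ell$ be a measurable function with $\aver{|\cB q(x,\cdot)-\ell(x)|}\le\eta$ for all $x\in\Omega$. Then, for $1<p<\infty$,
\[
\|q\|_{W^{-1,p}(\Omega)}+\|\ell\|_{L^p(\Omega)}\le C(\Omega,p)\,\eta .
\]
\end{lemma}
\begin{proof}
The vector field
\[
J(x)=\aver{v\,\cB q(x,v)}=c_d\int_\Omega\frac{x-y}{|x-y|^d}\,q(y)\,dy
\]
is continuous on $\bbR^d$, harmonic outside $\ol\Omega$, tends to zero at infinity, and satisfies $\nabla\cdot J=q$. Since $\aver{v}=0$, the hypothesis gives $|J|\le\eta$ in $\Omega$. This proves the bound on $q$. By the maximum principle, $|J|\le\eta$ on all of $\bbR^d$.

Choose $\zeta\in C_c^\infty(\bbR^d)$ equal to one near $\ol\Omega$. Then $q=\nabla\cdot(\zeta J)-\nabla\zeta\cdot J$, so
\[
\cI q=\cI\,\nabla\cdot(\zeta J)-\cI(\nabla\zeta\cdot J).
\]
The first term is a fixed linear combination of Riesz transforms of the components of $\zeta J$. The second is bounded pointwise by $C\eta$. Hence $\|\cI q\|_{L^p(\Omega)}\le C\eta$. Finally, $|\ell-\cI q|\le\eta$ in $\Omega$ by the hypothesis.
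\end{proof}

\end{document}
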